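\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Modular \texorpdfstring{$L$}{L}-functions and Laguerre's rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F67; Secondary 11F11, 44A15}
\keywords{Cusp forms, completed $L$-functions, periods, real zeros, rule of signs}

\begin{document}

\begin{abstract}
We give a short proof of Wang's bounds for the real zeros of completed modular $L$-functions and for the ranks of their evaluation maps. One identity and Rolle's theorem, in the manner of Laguerre, take the place of the theory of Chebyshev systems. A parity count takes the place of the second integral transform previously needed at level one. The same argument gives the general form of the theorem for cofinite groups.
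\end{abstract}
\maketitle

\section{Introduction and main results}\label{section_intro}
Fix a level $N\ge1$ and an even weight $k\ge2$. A cusp form $f\in S_k(\Gamma_0(N))$ decays exponentially at both ends of the imaginary axis, and Hecke's integral
\begin{equation}\label{equation_mellin}
\Lambda_N(f,s)=N^{s/2}(2\pi)^{-s}\Gamma(s)L(f,s)=N^{s/2}\int_0^\infty f(iy)y^{s-1}\,dy
\end{equation}
represents its completed $L$-function for all $s\in\C$; see \cite[Section~5.10]{diamond2005first}. The values at $s=1,\ldots,k-1$ are nonzero constant multiples of the periods $\int_0^{i\infty}f(z)z^{s-1}\,dz$. To ask which periods determine a cusp form is therefore to ask where $\Lambda_N(f,\cdot)$ can vanish.

At level one, the periods of either parity suffice \cite{kohnen1984modular}. Fukuhara \cite{fukuhara2007explicit} found a basis of the dual space among the odd periods, and Ni et al.~\cite{ni2026explicit} found further spanning sets. Lei, Ni, and Xue \cite{lei2023linear} obtained independence results from Rankin--Cohen brackets of Eisenstein series; see also the preprint of Lam \cite{lam2026consecutive} on Rankin--Cohen bases and periods. Wang \cite{wang2026modular} has recently proved a bound valid at all levels and for arbitrary real evaluation points. Our purpose is to give a simpler proof of that result.

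We use Wang's notation. The symbol $Z_I(G)$ counts, with multiplicity, the zeros of an analytic function $G$ in a real interval $I$; it is infinite if $G\equiv0$. We denote the positive part of $x$ by $[x]_+$ and the indicator of a condition $\mathcal P$ by $\ind_{\{\mathcal P\}}$. The genus of $X_0(N)$ is $g_N$, and the complex dimension of $S_k(\Gamma_0(N))$ is $d_k(N)$. In addition, we put
\[
B=d_k(N)+g_N-1-\ind_{\{k=2\}},\qquad
I_N=\begin{cases}\R,&N>1,\\(-\infty,k/2),&N=1.\end{cases}
\]

\begin{theorem}[{Wang \cite[Theorem~1.1]{wang2026modular}}]\label{theorem_basic}
Suppose that $d_k(N)>0$. Then
\begin{equation}\label{equation_zero-bound}
Z_{I_N}(\Lambda_N(f,\cdot))\le B\qquad\bigl(0\ne f\in S_k(\Gamma_0(N))\bigr).
\end{equation}
If $s_1,\ldots,s_q$ are distinct points of $I_N$, then
\begin{equation}\label{equation_rank-bound}
\rank\bigl(f\longmapsto(\Lambda_N(f,s_1),\ldots,\Lambda_N(f,s_q))\bigr)
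\ge\min\{d_k(N),[q-g_N+\ind_{\{k=2\}}]_+\}.
\end{equation}
In particular, this map is injective once $q\ge d_k(N)+g_N-\ind_{\{k=2\}}$.
\end{theorem}

The only earlier proof that we know is the one in \cite{wang2026modular}. It bounds the zeros of $f$ on the imaginary axis by the Riemann--Roch theorem, reads the zeros of $\Lambda_N(f,\cdot)$ as vanishing moments, and shows that the kernels of those moments form extended complete Chebyshev systems. Multiple zeros require confluent kernels. Level one requires, in addition, a folded integral transform in the variable $(s-k/2)^2$, whose kernels need their own Chebyshev property.

We start from the zeros of $f$, so that no kernels have to be studied. The sign changes of $f(iy)$ determine a differential operator in $s$ that turns the Mellin transform into a function with no real zeros, and Rolle's theorem does the rest, including the multiplicities. At level one we keep the same integral. It has at most $2B+1$ real zeros, and by symmetry at most $B$ of them lie to the left of the center. The proof of Theorem~\ref{theorem_basic} then consists of two short lemmas and a count. Besides \eqref{equation_mellin} and basic facts about $X_0(N)$, it quotes only the theorems of Rolle and Riemann--Roch.

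The individual ideas have known sources. Lemma~\ref{lemma_laguerre} and its proof are the classical integral form of Laguerre's rule of signs; see \cite{laguerre1883memoire} and \cite[Part~V, Chapter~1]{polya1976problems}. The device of dividing by a power and differentiating goes back to de Gua \cite{bensimhoun2013historical}. Mazur and Swinnerton-Dyer \cite{mazur1974arithmetic} used sign changes on the imaginary axis to bound the analytic rank of a modular elliptic curve. From Wang we retain the plan of counting zeros on the axis, the injection $h\mapsto hf$ in Lemma~\ref{lemma_axis}, the passage to a real part, and the use of extra nodes in the rank estimate. A parity count also occurs in the proof of \cite[Lemma~2.4]{wang2026modular}, where it is applied to the kernels. Our contribution is to observe that Laguerre's rule, with the parity count applied to $\Lambda_N(f,\cdot)$ itself, makes both the Chebyshev systems and the folded transform unnecessary.

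Section~\ref{section_laguerre} proves the rule of signs. Section~\ref{section_modular} counts the zeros on the axis and proves Theorem~\ref{theorem_basic}. Section~\ref{section_cofinite}, which is not needed for that theorem, shows that the shorter argument loses no generality: it also proves \cite[Theorem~3.3]{wang2026modular}, with characters, cusp orders, and derivative evaluations.

\section{Sign changes and Mellin transforms}\label{section_laguerre}

For a nonzero real analytic function $F:(0,\infty)\to\R$, let $S(F)$ be the number of its sign changes, that is, of its zeros of odd order.

\begin{lemma}[Laguerre's rule]\label{lemma_laguerre}
Suppose that $y^aF(y)$ is bounded on $(0,\infty)$ for every $a\in\R$, and put $\M F(s)=\int_0^\infty F(y)y^{s-1}\,dy$. Then
\[
Z_{\R}(\M F)\le S(F).
\]
\end{lemma}

\begin{proof}
We may assume that $F$ has finitely many sign changes, at $y_1,\ldots,y_m$. The decay of $F$ makes $\M F$ entire and allows differentiation under the integral sign, so
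\begin{equation}\label{equation_laguerre}
\prod_{j=1}^m\Bigl(\frac{d}{ds}-\log y_j\Bigr)\M F(s)
=\int_0^\infty F(y)\prod_{j=1}^m\log\frac{y}{y_j}\;y^{s-1}\,dy.
\end{equation}
For real $s$, the integrand does not change sign and is not identically zero. Hence \eqref{equation_laguerre} has no real zeros. On the other hand, the $j$th factor on the left sends a function $G$ to $y_j^s(y_j^{-s}G)'$. By Rolle's theorem, it lowers the number of real zeros, counted with multiplicity, by at most one. Thus $Z_{\R}(\M F)\le m$.
\end{proof}

\section{Real zeros of modular \texorpdfstring{$L$}{L}-functions}\label{section_modular}

\subsection{A geometric bound on the imaginary axis}
Let $D$ be an effective divisor on a compact Riemann surface of genus $g$. Write $L(D)$ for the space of meromorphic functions whose polar divisor is at most $D$, and $\Omega(-D)$ for the space of holomorphic differentials whose divisor is at least $D$. The Riemann--Roch theorem \cite[Section~3.4]{diamond2005first} states that
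\begin{equation}\label{equation_riemann-roch}
\deg D+1-g=\dim L(D)-\dim\Omega(-D).
\end{equation}
We denote by $[z]$ the point of the modular curve represented by $z$. Put $J_N=(0,\infty)$ for $N>1$, and $J_1=(1,\infty)$.

\begin{lemma}\label{lemma_axis}
A nonzero $f\in S_k(\Gamma_0(N))$ vanishes at no more than $B$ points $iy$ with $y\in J_N$.
\end{lemma}

\begin{proof}
Suppose that $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ sends $iy$ to $iy'$, where $y,y'\in J_N$. Then $b=-cyy'$ and $ay=dy'$. So $ad=d^2y'/y$ and $-bc=c^2yy'$ are nonnegative integers with sum $1$, and either $d=0$ or $c=0$. If $d=0$, then $c=\pm1$, so $N=1$ and $yy'=1$, which is impossible in $J_1$. Thus $c=b=0$ and $\gamma=\pm I$. The points $[iy]$, $y\in J_N$, are therefore distinct and nonelliptic.

Now let $f$ vanish at $iy_1,\ldots,iy_m$, with distinct $y_j\in J_N$, and put $D=[iy_1]+\cdots+[iy_m]$. A function $h\in L(D)$ is regular at the cusps, and on $\HH$ it has at most simple poles, all at zeros of $f$. Hence $h\mapsto hf$ embeds $L(D)$ in $S_k(\Gamma_0(N))$. If $k=2$, the holomorphic differential $f(z)\,dz$ is a nonzero element of $\Omega(-D)$. By \eqref{equation_riemann-roch},
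\[
m+1-g_N\le d_k(N)-\ind_{\{k=2\}}.\qedhere
\]
\end{proof}

\subsection{Zero bounds and rank estimates}

\begin{proof}[Proof of Theorem~\ref{theorem_basic}]
Let $f\ne0$. After multiplying $f$ by $i$ if necessary, we may assume that $F(y)=\re f(iy)$ is not identically zero. The reflection $z\mapsto-\bar z$ normalizes $\Gamma_0(N)$, so $f^c(z)=\overline{f(-\bar z)}$ also lies in $S_k(\Gamma_0(N))$. Thus $F(y)=f_0(iy)$ for the nonzero cusp form $f_0=(f+f^c)/2$, and $F$ vanishes at no more than $B$ points of $J_N$ by Lemma~\ref{lemma_axis}. On the real line, $\M F(s)$ is the real part of $N^{-s/2}\Lambda_N(f,s)$. Lemma~\ref{lemma_laguerre} therefore gives
\begin{equation}\label{equation_transfer}
Z_{\R}(\Lambda_N(f,\cdot))\le Z_{\R}(\M F)\le S(F).
\end{equation}
For $N>1$, we have $S(F)\le B$, and \eqref{equation_zero-bound} follows.

For $N=1$, the relation $f(i/y)=(-1)^{k/2}y^kf(iy)$ makes the zeros of $F$ symmetric under $y\mapsto1/y$, and those of $\Lambda_1(f,\cdot)$ symmetric under $s\mapsto k-s$. Allowing for a sign change at $y=1$, we obtain
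\begin{equation}\label{equation_parity}
2Z_{(-\infty,k/2)}(\Lambda_1(f,\cdot))\le Z_{\R}(\Lambda_1(f,\cdot))\le S(F)\le2B+1.
\end{equation}
The left side is even, so \eqref{equation_zero-bound} holds in this case too.

Finally, let $\kappa$ be the dimension of the kernel of the map in \eqref{equation_rank-bound}. If $\kappa=0$, the rank is $d_k(N)$. Otherwise the kernel contains a nonzero $f$ for which $\Lambda_N(f,\cdot)$ vanishes at $\kappa-1$ further points of $I_N$. Then $q+\kappa-1\le B$ by \eqref{equation_zero-bound}, and the rank is $d_k(N)-\kappa\ge q-g_N+\ind_{\{k=2\}}$.
\end{proof}

\begin{remark}\label{remark_derivatives}
Differentiating \eqref{equation_mellin} $r$ times multiplies the integrand by $(\log(\sqrt N\,y))^r$. This adds at most one sign change, and none if $r$ is even. For $N>1$ and $f\ne0$, the same proof therefore gives
\[
Z_{\R}(\Lambda_N^{(r)}(f,\cdot))\le B+\ind_{\{r\text{ odd}\}}\qquad(r\ge0).
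\]
\end{remark}

\section{Extension to cofinite groups}\label{section_cofinite}

We now take a discrete subgroup $\Gamma\subset\SL_2(\R)$ of finite covolume, a unitary character $\chi$, and an integer $k\ge2$ such that $d=\dim S_k(\Gamma,\chi)>0$. With $g(\Gamma)$ the genus of the compactified quotient $X_\Gamma$, put
\[
\delta=g(\Gamma)-\ind_{\{k=2,\ \chi=1\}}.
\]
For a fixed real $N>0$, the integral in \eqref{equation_mellin} serves as the definition of $\Lambda_N(f,s)$. At a cusp $c$, let $\ord_cf$ be the leading exponent of $f$ in the local parameter of $X_\Gamma$. As in \cite[Section~3.2]{wang2026modular}, we suppose that
\begin{enumerate}
\item[(a)] $0$ and $\infty$ are cusps at which the Fourier exponents are integers;
\item[(b)] $f^c\in S_k(\Gamma,\chi)$ whenever $f\in S_k(\Gamma,\chi)$.
\end{enumerate}
We also suppose that the points $[iy]$, $y\in J$, are distinct and nonelliptic, where either
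\begin{enumerate}
\item[(i)] $J=(0,\infty)$; or
\item[(ii)] $J=(N^{-1/2},\infty)$, and $\Gamma$ contains $W_N=\left(\begin{smallmatrix}0&-1/\sqrt N\\\sqrt N&0\end{smallmatrix}\right)$.
\end{enumerate}

In case~(ii), we have $[0]=[\infty]$ and
\begin{equation}\label{equation_fricke}
f\bigl(i/(Ny)\bigr)=i^k\chi(W_N)(\sqrt N\,y)^kf(iy).
\end{equation}
Applying this twice shows that $i^k\chi(W_N)=(-1)^\beta$ with $\beta\in\{0,1\}$, and substituting it in \eqref{equation_mellin} gives $\Lambda_N(f,k-s)=(-1)^\beta\Lambda_N(f,s)$. So there is an entire function $U_f$, depending linearly on $f$, such that
\begin{equation}\label{equation_even-part}
\Lambda_N(f,k/2+t)=t^\beta U_f(t^2),\qquad
Z_{\R}(\Lambda_N(f,\cdot))=\beta+2Z_{[0,\infty)}(U_f).
\end{equation}
We need $U_f$ only to state the result. Set $(G_f,I)=(\Lambda_N(f,\cdot),\R)$ in case~(i) and $(G_f,I)=(U_f,[0,\infty))$ in case~(ii), and let
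\[
e(f)=\sum_{c\in\{[0],[\infty]\}}(\ord_cf-1),
\]
where the sum has one term if the two cusps coincide.

\begin{theorem}[{Wang \cite[Theorem~3.3]{wang2026modular}}]\label{theorem_cofinite}
Under these hypotheses,
\begin{equation}\label{equation_cofinite-zeros}
Z_I(G_f)\le d+\delta-1-e(f)\qquad\bigl(0\ne f\in S_k(\Gamma,\chi)\bigr).
\end{equation}
For distinct $x_1,\ldots,x_\ell\in I$ and positive integers $m_1,\ldots,m_\ell$ with sum $q$,
\begin{equation}\label{equation_cofinite-rank}
\rank\Bigl(f\longmapsto\bigl(G_f^{(a)}(x_i)\bigr)_{1\le i\le\ell,\ 0\le a<m_i}\Bigr)\ge\min\{d,[q-\delta]_+\}.
\end{equation}
\end{theorem}

\begin{proof}
Define $F\not\equiv0$ and $f_0$ as in the proof of Theorem~\ref{theorem_basic}. Then \eqref{equation_transfer} holds as before, and $f_0\in S_k(\Gamma,\chi)$ by (b). The order of a form at $0$ or $\infty$ is, up to a fixed positive factor, its exponential rate of decay along the imaginary axis. Since $|f_0(iy)|\le|f(iy)|$, we have $\ord_cf_0\ge\ord_cf$ at both cusps.

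Let $y_1,\ldots,y_m\in J$ be distinct zeros of $F$. By (a),
\[
D=[iy_1]+\cdots+[iy_m]+\sum_{c\in\{[0],[\infty]\}}(\ord_cf-1)\,c
\]
is an effective divisor of degree $m+e(f)$. For $h\in L(D)$, the product $hf_0$ is holomorphic on $\HH$ and has positive order at every cusp, so $\dim L(D)\le d$. If $k=2$ and $\chi=1$, the holomorphic differential $f_0(z)\,dz$ has order $\ord_cf_0-1$ at a cusp $c$, so it lies in $\Omega(-D)$. Now \eqref{equation_riemann-roch} gives $m\le B_f$, where $B_f=d+\delta-1-e(f)$.

In case~(i), we have $S(F)\le B_f$, and \eqref{equation_cofinite-zeros} follows from \eqref{equation_transfer}. In case~(ii), the zeros of $F$ are symmetric under $y\mapsto1/(Ny)$ by \eqref{equation_fricke}. Hence \eqref{equation_transfer} and \eqref{equation_even-part} give
\[
\beta+2Z_{[0,\infty)}(U_f)\le S(F)\le2B_f+1,
\]
which again implies \eqref{equation_cofinite-zeros}.

If the map in \eqref{equation_cofinite-rank} has a kernel of dimension $\kappa>0$, some nonzero $f$ in it satisfies $Z_I(G_f)\ge q+\kappa-1$. Since $e(f)\ge0$, we conclude from \eqref{equation_cofinite-zeros} that $d-\kappa\ge q-\delta$.
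\end{proof}

\begin{remark}\label{remark_equivalent-forms}
In case~(ii), Wang also states the rank bound for the map with coordinates
\[
\Lambda_N^{(\beta+2j)}(f,k/2)\quad(0\le j<m_0),\qquad
\Lambda_N^{(a)}(f,s_i)\quad(1\le i\le\ell,\ 0\le a<m_i),
\]
where the $s_i$ are real, the distances $|s_i-k/2|$ are positive and distinct, and $q=m_0+\cdots+m_\ell$. By \eqref{equation_even-part}, these coordinates vanish exactly when $U_f$ has order at least $m_0$ at $0$ and at least $m_i$ at each $(s_i-k/2)^2$. The map thus has the same kernel as one of those in \eqref{equation_cofinite-rank}, and hence the same rank. Wang's extended Chebyshev property in genus zero is the bound $Z_I(G_f)\le d-1$, which is contained in \eqref{equation_cofinite-zeros}.
\end{remark}

\end{document}
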